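\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\T{\mathbf{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Anticanonical codes: an elementary approach]{An elementary approach to
anticanonical codes from del Pezzo surfaces with Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blache, Couvreur, Hallouin, Madore,
Nardi, Rambaud and Randriam on anticanonical codes from del Pezzo surfaces of
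degree $4$, $5$ and $6$ with Picard rank one. In degrees $5$ and $6$, the
codewords are the functions $a+\Tr(bx)$ on the nonzero roots of
$x^{q^2+1}-x^q-1$ and of $x^{q^2+1}-x^q$ respectively. In degree $4$, we count
points in a pencil of quadrics. The parameters then follow from Hasse's
theorem, without intersection theory.
\end{abstract}

\maketitle

\section{Introduction}

Evaluating linear forms at the rational points of a surface $X\subset\P^d$ over
$\F_q$ gives a linear code. This code is good when no hyperplane contains many
of these points. Blache, Couvreur, Hallouin, Madore, Nardi, Rambaud and Randriam
\cite{bch} showed that anticanonically embedded del Pezzo surfaces with Picard
rank one have this property. Their $[65,6,51]$ code over $\F_8$ and $[82,6,66]$
code over $\F_9$ were new records.

Their proof takes place in the Picard lattice. In degrees $5$ and $6$, they blow
up five points of the plane, contract one or two curves by Castelnuovo's
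criterion, and compute the matrix of Frobenius on the lattice of the new surface.
This gives the Picard rank and, by Weil's trace formula, the length. Rank one
forces hyperplane sections to be irreducible over $\F_q$. The minimum distance
then comes from adjunction, the Hasse--Weil--Serre bound for possibly singular
curves, and a lemma on sections that split over an extension. In degree $4$ the
surfaces are supplied by a theorem of Flynn.

\subsection{Our contribution}
We give a more elementary proof of their main result
\cite[Propositions 4.4, 5.2 and 6.1]{bch}. Put $m:=\lfloor 2\sqrt q\rfloor$. The
types in the statement are recalled in Section~\ref{delpezzo}.

\begin{theorem}\label{main}
Choose a row of Table~\ref{tab} and a prime power $q$ allowed by that row. There
is a del Pezzo surface over $\F_q$ with Picard rank one and of the given type.
The anticanonical code of every such surface has the given parameters.
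\end{theorem}

\begin{table}[!h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Degree & Type & Length & Dimension & Minimum distance & Field\\
\hline\hline
$6$ & $6_6$ & $q^2-q+1$ & $7$ & $\geq q^2-2q-m$ & $q\geq4$\\ \hline
$5$ & $5_7$ & $q^2+1$ & $6$ & $\geq q^2-q-m$ & $q\geq3$\\ \hline
$4$ & $4_1$ & $q^2-2q+1$ & $5$ & $\geq q^2-3q-m$ & $q\geq5$ odd\\ \hline
$4$ & $4_2$ & $q^2+1$ & $5$ & $\geq q^2-q-m$ & $q$ odd\\ \hline
$4$ & $4_3$ & $q^2+q+1$ & $5$ & $\geq q^2-m$ & $q$ odd\\ \hline
\end{tabular}
\medskip
\caption{Parameters of the anticanonical codes}
\label{tab}
\end{table}

We treat degrees $5$ and $6$ together, through the equation
\[
x^{q^2+1}=x^q+\varepsilon,\qquad \varepsilon\in\{0,1\}.
\]
Its nonzero solutions are the rational points of the surface, so the length is
read from the degree of a polynomial. If a codeword vanishes at $x$, then
$(x,x^q)$ lies on a plane cubic attached to the word. On a line the equation
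becomes quadratic, so a line carries at most two of these points. This
observation takes over the role of the Picard lattice: it makes reducible cubics
harmless, and Hasse's theorem handles the others. In degree $4$, a double count
leads directly to a curve $y^2=g(t)$ with $g$ a quartic.

The classical theory of del Pezzo surfaces is needed only to match these explicit
models with the surfaces in the statement. The automorphism groups, and the
improved distance over $\F_4$ found in \cite{bch}, follow in a few more lines.

\subsection{Related works}
Surfaces of small Picard rank were proposed for coding by Zarzar \cite{zarzar}
and studied further by Little and Schenck \cite{ls}. Blache and Hallouin \cite{bh}
extend the method of \cite{bch} to weak del Pezzo surfaces. Koshelev \cite{kosh}
obtains the degree $6$ code as a cyclic code, and computes its parameters, using
non-split toric surfaces. The description of that code on roots of unity is
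therefore not new.

The recurrence of period five used below is due to Lyness \cite{lyness}, and its
link with the quintic del Pezzo surface is classical. Fang and Xu
\cite[Section 2.3]{fx} use it, for a problem in extremal graph theory, to show
that $x^{q^2+1}-x^q-1$ has $q^2+1$ roots in $\F_{q^5}$. This is the case $d=5$ of
Lemma~\ref{roots}. We have not seen these roots related to the codes of
\cite{bch}, nor the argument of Section~\ref{codes56}. Section~\ref{twist} is the
usual twisting argument, which appears in cohomological form in \cite{bch}.

Counting points on two quadrics through their pencil goes back to Weil
\cite{weil}. The relation between the singular quadrics and the Picard group is
well known \cite{kst}, and our equations in degree $4$ are those of Flynn
\cite{fly}. We prove what we need from these works.

\subsection{Outline of the article}
Sections~\ref{context} and~\ref{delpezzo} fix the notation and state the standard
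facts we use. Section~\ref{deg56} proves Theorem~\ref{main} in degrees $5$ and
$6$, and Section~\ref{deg4} proves it in degree~$4$.

\section{Context and notation}\label{context}

Let $k$ be an algebraic closure of $\F_q$. We view a variety over $\F_q$ as a
variety over $k$ with its Frobenius endomorphism. The rational points are the
fixed points. A subvariety is defined over $\F_q$ when it is stable under
Frobenius, and a morphism when it commutes with Frobenius.

A smooth absolutely irreducible curve over $\F_q$, complete or not, has at most
$q+1$ rational points if its genus is $0$. It has at most $q+1+m$ if its genus is
$1$, by Hasse's theorem.

Let $X\subset\P^d$ be an anticanonically embedded del Pezzo surface of degree $d$
with $n$ rational points. Its \emph{anticanonical code} consists of the values of
the rational linear forms at fixed representatives of these points. In each row
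of Table~\ref{tab}, the bound on the distance equals $n-(q+1+m)$ and is positive.
Once $n$ is known, both the dimension and the distance therefore follow from the
assertion
\begin{equation}\label{goal}
\text{a rational hyperplane contains at most $q+1+m$ points of $X(\F_q)$.}
\end{equation}

\section{del Pezzo surfaces}\label{delpezzo}

The facts in this section are classical; see \cite[Chapter IV]{manin} and
\cite[Chapter 8]{dolga}. Over $k$, the del Pezzo surfaces of degree
$d\in\{4,5,6\}$ are the blowups of $\P^2$ at $9-d$ points, no three collinear. The
cubics through these points give the anticanonical embedding in $\P^d$.

For a surface $X$ over $\F_q$, Frobenius acts on the orthogonal of $K_X$ in the
geometric Picard lattice by an element $w$ of a Weyl group $W$. The \emph{type}
of $X$ is the conjugacy class of $w$. The Picard rank is one exactly when $1$ is
not an eigenvalue of $w$.

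\subsection{Degrees five and six}\label{facts56}
Here $W$ is $\mathfrak S_5$ and $\mathfrak S_2\times\mathfrak S_3$ respectively,
acting by its reflection representation. Its elements without eigenvalue $1$ are
those of order $d$. They form one conjugacy class, the type $5_7$ or $6_6$.

Over $k$ there is a single surface of each degree, with automorphism group
$\T\rtimes W$, where $\T$ acts trivially on the Picard lattice. If the blown up
points are rational, then the elements of $W$ are defined over $\F_q$. For $d=5$
the group $\T$ is trivial. For $d=6$, blowing up the coordinate points, $\T$ is
the diagonal torus and $W$ is the stabilizer of $(1:1:1)$.

\subsection{Degree four}\label{facts4}
These surfaces are the smooth intersections of two quadrics in $\P^4$. The group
$W$ consists of the signed permutations of five letters with an even number of
sign changes. An element without eigenvalue $1$ thus has characteristic
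polynomial $\prod_j(T^{d_j}+1)$, where $(d_j)$ is $(2,1,1,1)$, $(4,1)$ or $(3,2)$.
These are the types $4_1$, $4_2$ and $4_3$. To recognize them we use Weil's
formula \cite[Theorem 27.1]{manin}
\begin{equation}\label{trace}
\sharp X(\F_{q^s})=q^{2s}+q^s+1+q^s\Tr(w^s),\qquad s\geq1.
\end{equation}

\section{Anticanonical codes in degrees five and six}\label{deg56}

Let $d\in\{5,6\}$ and $\varepsilon:=6-d$. In this section $\Tr$ is the trace from
$\F_{q^d}$ to $\F_q$.

\subsection{Construction of the surface}
The recurrence
\begin{equation}\label{rec}
x_{i-1}x_{i+1}=x_i+\varepsilon
\end{equation}
has period $d$. Indeed, starting from $x,y$, its successive terms are
\begin{align*}
&x,\quad y,\quad \frac{y+1}{x},\quad \frac{x+y+1}{xy},\quad \frac{x+1}{y},\quad x,\quad y
&&\text{if } d=5,\\
&x,\quad y,\quad \frac yx,\quad \frac1x,\quad \frac1y,\quad \frac xy,\quad x,\quad y
&&\text{if } d=6.
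\end{align*}
Call the first $d$ terms $u_0,\dots,u_{d-1}$, and set
\[
R:=\{x\in k^\ast : x^{q^2+1}=x^q+\varepsilon\}.
\]

\begin{lemma}\label{roots}
The set $R$ lies in $\F_{q^d}$. It has $q^2+1$ elements if $d=5$, and $q^2-q+1$
if $d=6$.
\end{lemma}

\begin{proof}
For $x\in R$, the nonzero elements $x_i:=x^{q^i}$ satisfy \eqref{rec}, so
$x^{q^d}=x$. The polynomial $T^{q^2+1}-T^q-\varepsilon$ has derivative $T^{q^2}$,
so its nonzero roots are simple. Finally, $0$ is not a root if $d=5$, and is a
root of multiplicity $q$ if $d=6$.
\end{proof}

Let $U\subset(k^\ast)^d$ be the set of solutions $(x_0,\dots,x_{d-1})$ of
\eqref{rec}, with indices modulo $d$. The coordinates $(x,y)=(x_0,x_1)$ identify
$U$ with the open subset of the plane where all the $u_i$ are defined and
nonzero. Let $X$ be the closure of $U$ in $\P^d$, with homogenizing coordinate
$z$. Both $U$ and $X$ are stable under
\[
F:(z:x_0:\dots:x_{d-1})\longmapsto(z^q:x_{d-1}^q:x_0^q:\dots:x_{d-2}^q).
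\]
If $(\omega_j)$ is a basis of $\F_{q^d}$ over $\F_q$, the change of coordinates
$x_i=\sum_j\omega_j^{q^i}c_j$ turns $F$ into the usual Frobenius of $\P^d$. We use
this $\F_q$-structure, so $X$ is defined over $\F_q$. The rational points and
rational linear forms of $\P^d$ are
\[
(z:x:x^q:\dots:x^{q^{d-1}})\quad\text{and}\quad az+\sum_i b^{q^i}x_i,
\qquad z,a\in\F_q,\quad x,b\in\F_{q^d}.
\]

\begin{proposition}\label{model}
The surface $X$ is an anticanonically embedded del Pezzo surface of degree $d$.
Its rational points correspond to the elements of $R$, and its anticanonical
code is
\[
\bigl\{\,(a+\Tr(bx))_{x\in R}\ :\ a\in\F_q,\ b\in\F_{q^d}\,\bigr\}.
\]
\end{proposition}

\begin{proof}
The polynomials $xy,xyu_0,\dots,xyu_{d-1}$ are
\begin{align*}
&xy,\quad x^2y,\quad xy^2,\quad y^2+y,\quad x+y+1,\quad x^2+x &&\text{if } d=5,\\
&xy,\quad x^2y,\quad xy^2,\quad y^2,\quad y,\quad x,\quad x^2 &&\text{if } d=6.
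\end{align*}
They form a basis of the cubics through $(-\varepsilon,0)$, $(0,-\varepsilon)$ and
the points at infinity of the two axes. These are $9-d$ points, no three
collinear, which proves the first assertion.

On $X$ we have $x_0x_2=z(x_1+\varepsilon z)$, and also $x_0x_3=z^2$ if $d=6$. At a
rational point $(z:x:x^q:\cdots)$, these equations show that $z=0$ if and only if
$x=0$. So neither vanishes. We may take $z=1$, and then $x\in R$. Conversely,
every $x\in R$ gives a rational point of $U$ by Lemma~\ref{roots}.
\end{proof}

\subsection{Anticanonical codes}\label{codes56}
Lemma~\ref{roots} gives the length. We now prove \eqref{goal}.

\begin{lemma}\label{arc}
A line of $k^2$ contains at most two of the points $(x,x^q)$, $x\in R$.
\end{lemma}

\begin{proof}
A line parallel to an axis contains at most one. On any other line we have
$x^q=\alpha x+\beta$ with $\alpha\neq0$, hence
$x^{q^2}=\alpha^q(\alpha x+\beta)+\beta^q$. The equation of $R$ becomes a
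quadratic equation in $x$ with leading coefficient $\alpha^{q+1}\neq0$.
\end{proof}

\begin{proposition}\label{bound56}
Let $q\geq3$ and $(a,b)\neq(0,0)$. Then $a+\Tr(bx)$ has at most $q+1+m$ zeros in
$R$.
\end{proposition}

\begin{proof}
The zeros are the rational points of the $F$-stable subset $Z\subset U$ given by
$a+\sum b^{q^i}x_i=0$. In the coordinates $(x,y)$, the set $Z$ is an open part of
the plane curve
\[
xy\Bigl(a+\sum_i b^{q^i}u_i(x,y)\Bigr)=0,
\]
whose equation is nonzero and of degree at most $3$.

If every zero lies on a component of degree $1$, Lemma~\ref{arc} leaves at most
$6\leq q+1+m$ zeros. Otherwise, some zero lies on a component $C$ of $Z$ of degree
$2$ or $3$, and on no other component. Since $F$ fixes this point and permutes
the components of $Z$, the curve $C$ is defined over $\F_q$.
\begin{itemize}
\item If $C$ is open in a conic, it is smooth of genus $0$. With the remaining
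line, if any, we get at most $(q+1)+2$ zeros.
\item If $C$ is open in a singular cubic, it has genus $0$ and at most one
singular point. We get at most $(q+1)+1$ zeros.
\item If $C$ is open in a smooth cubic, Hasse's theorem gives at most $q+1+m$
zeros.\qedhere
\end{itemize}
\end{proof}

\subsection{Picard rank and automorphisms of the surface}\label{twist}
The next statement completes the proof of Theorem~\ref{main} for $d=5,6$. It also
shows that $X$ is the surface of \cite{bch}.

\begin{proposition}\label{unique}
The surface $X$ has Picard rank one. Up to isomorphism, it is the only del Pezzo
surface of degree $d$ over $\F_q$ with this property.
\end{proposition}

\begin{proof}
We use Section~\ref{facts56}. Write $F=\rho F_0$, where $F_0$ raises $z$ and the
$x_i$ to the power $q$, and $\rho$ is the cyclic shift of the $x_i$. The map $F_0$
is the Frobenius of a blowup of $\P^2$ at rational points. So it acts trivially on
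the Picard lattice and commutes with $W$. The shift $\rho$ lies in $W$, since for
$d=6$ it fixes $(x,y)=(1,1)$. It has order $d$, so $X$ has Picard rank one.

Any other surface of degree $d$ is isomorphic to $X$ over $k$, and its Frobenius
becomes $gF_0$ with $g\in\T\rtimes W$. If its rank is one, the image of $g$ in $W$
is conjugate to $\rho$. After conjugating, we may assume that its Frobenius is
$\tau F$ with $\tau\in\T$. This settles $d=5$. For $d=6$, the endomorphism
$v\mapsto vF(v)^{-1}$ of the torus $\T=U$ has finite kernel, so it is onto.
Writing $\tau=vF(v)^{-1}$ gives $\tau F=vFv^{-1}$, and $v$ is the required
isomorphism.
\end{proof}

\begin{remark}
An element $\tau w$ of $\T\rtimes W$ commutes with $F$ exactly when $F(\tau)=\tau$
and $w$ lies in the centralizer of $\rho$, which is $\langle\rho\rangle$. Over
$\F_q$, the surface $X$ therefore has $5$ automorphisms if $d=5$, and $6(q^2-q+1)$
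if $d=6$. They act on $R$ by $x\mapsto x^{q^i}$, respectively by
$x\mapsto\zeta x^{q^i}$ with $\zeta\in R$.
\end{remark}

\subsection{The minimum distance over the field with four elements}
We also recover \cite[Proposition 4.9]{bch}.

\begin{proposition}
For $d=6$ and $q=4$, the anticanonical code is a $[13,7,5]$ code.
\end{proposition}

\begin{proof}
Here $R$ is the group of $13$th roots of unity, and the powers of $4$ modulo $13$
are $\pm1,\pm3,\pm4$. On $R$, the function $x^4(a+\Tr(bx))$ is thus a polynomial
of degree at most $8$, and the distance is at least $5$. The code is cyclic of
dimension $7$, so it is generated by one of the two sextic factors of $T^{13}-1$.
These are $T^6+\omega T^5+\omega^2T^3+\omega T+1$ with
$\omega\in\F_4\setminus\F_2$, and both have weight $5$.
\end{proof}

\section{Anticanonical codes in degree four}\label{deg4}

In this section $q$ is odd, and $\chi$ is the quadratic character of $\F_q$, with
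$\chi(0)=0$. Consider a quadric of rank $r\geq1$ in $\P^\ell$, whose nondegenerate
part has determinant $\Delta$. By \cite[Theorems 6.26 and 6.27]{ln}, it has
$\sharp\P^{\ell-1}(\F_q)+qe$ rational points, where
\[
e=0\quad\text{for $r$ odd},\qquad
e=\chi\bigl((-1)^{r/2}\Delta\bigr)\,q^{\ell-1-r/2}\quad\text{for $r$ even}.
\]
Let $B$ be the base locus of a pencil of quadrics $Q_t$. A rational point lies on
all $q+1$ rational members if it is in $B$, and on exactly one otherwise. Hence
$\sum_t\sharp Q_t(\F_q)=\sharp\P^\ell(\F_q)+q\,\sharp B(\F_q)$, that is,
\begin{equation}\label{pencil}
\sharp B(\F_q)=\sharp\P^{\ell-2}(\F_q)+\sum_{t\in\P^1(\F_q)}e(Q_t).
\end{equation}

\subsection{Construction of the surface}
The base locus $X$ of a pencil in $\P^4$ is a smooth surface exactly when the
binary quintic $\det Q_t$ has five distinct roots $\theta$. The five quadrics
$Q_\theta$ are then cones of rank $4$, and their vertices span $\P^4$
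\cite[Section 3.3]{witt}. Let $\Delta_\theta\in\F_q(\theta)^\ast$ be the
determinant of the nondegenerate part of $Q_\theta$, defined up to squares.

\begin{lemma}\label{cones}
The surface $X$ has Picard rank one if and only if each $\Delta_\theta$ is a
non-square in $\F_q(\theta)$. In that case its type is given by the degrees $d_j$
of the irreducible factors of $\det Q_t$, and $\sharp X(\F_q)$ is the length in
Table~\ref{tab}.
\end{lemma}

\begin{proof}
For a root $\theta$ of the $j$th factor, put $\eta_j=1$ if $\Delta_\theta$ is a
square in $\F_q(\theta)$, and $\eta_j=-1$ otherwise. Over $\F_{q^s}$, formula
\eqref{pencil} reads
\[
\sharp X(\F_{q^s})=q^{2s}+q^s+1+q^s\sum_{j\,:\,d_j\mid s}d_j\,\eta_j^{s/d_j}.
\]
The last sum is the sum of the $s$th powers of the roots of
$\prod_j(T^{d_j}-\eta_j)$. By \eqref{trace}, this product is the characteristic
polynomial of $w$, which gives the rank and the type. The case $s=1$ gives the
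length.
\end{proof}

\begin{proposition}
Each of the types $4_1$, $4_2$ and $4_3$ occurs over $\F_q$.
\end{proposition}

\begin{proof}
For a monic polynomial $f$ of degree $4$ or $5$, let $\lambda_f(u)$ be the
coefficient of $T^{\deg f-1}$ in $u\bmod f$, and let $\Nm_f$ be the norm on
polynomials modulo $f$. In the monomial basis, the matrix of $\lambda_f(uv)$ has
ones on the antidiagonal and zeros above it, so its determinant is $1$. The form
$u\mapsto\lambda_f(cu^2)$ therefore has determinant $\Nm_f(c)$.

Take a squarefree monic quintic $f\in\F_q[T]$ whose irreducible factors have the
required degrees $d_j$. Take $\delta$ to be a non-square modulo each factor. The
norm of a non-square is a non-square, and the number of factors is even, so
$\Nm_f(\delta)$ is a nonzero square. On $\F_q[T]/(f)$, consider Flynn's pencil
\[
Q_t(u):=\lambda_f\bigl((t-T)\,\delta u^2\bigr).
\]
Its determinant is $\Nm_f(\delta)f(t)$, so its base locus is a smooth surface. If
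$f=(T-\theta)f_1$, then $Q_\theta(u)=-\lambda_{f_1}(\delta u^2)$. Hence
$\Delta_\theta=\Nm_{f_1}(\delta)=\Nm_f(\delta)/\delta(\theta)$ is a non-square in
$\F_q(\theta)$, and Lemma~\ref{cones} applies.
\end{proof}

\subsection{Anticanonical codes}
The next proposition finishes the proof of Theorem~\ref{main}.

\begin{proposition}\label{bound4}
If each $\Delta_\theta$ is a non-square in $\F_q(\theta)$, then $X$ satisfies
\eqref{goal}.
\end{proposition}

\begin{proof}
Let $H$ be a rational hyperplane, and let $g(t):=\det(Q_t|_H)$, a binary quartic.
Each $Q_t|_H$ has rank at least $2$. For $t\in\P^1(\F_q)$, the quadric $Q_t$ is
smooth or a cone over an elliptic quadric, so it contains no rational plane. If
$Q_t|_H$ has rank $2$, it is thus a pair of conjugate planes, and $e(Q_t|_H)<0$. In
ranks $3$ and $4$ we have $e(Q_t|_H)=\chi(g(t))$. So \eqref{pencil} gives
\[
\sharp(X\cap H)(\F_q)\leq q+1+S,\qquad S:=\sum_{t\in\P^1(\F_q)}\chi(g(t)).
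\]
The vertex of some cone $Q_\theta$ lies outside $H$. Then $g(\theta)$ equals
$\Delta_\theta$ up to a nonzero square of $\F_q(\theta)$, so $g$ is not the square
of a form over $\F_q$. Write $g=h^2g_1$ with $g_1$ squarefree.
\begin{itemize}
\item If $\deg g_1=0$, then $g_1$ is a non-square constant, and $S\leq0$.
\item If $\deg g_1=2$, the conic $y^2=g_1$ has $q+1$ points, so
$\sum_t\chi(g_1(t))=0$. The linear form $h$ has one zero, so $S\leq1$.
\item If $\deg g_1=4$, then $q+1+S$ counts the points of the smooth genus one
curve $y^2=g$, and $S\leq m$ by Hasse's theorem.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The distances in \cite[Proposition 6.1]{bch} are printed without the sign $\geq$.
What is proved there is the lower bound, and equality can fail. For $q=3^7$ we
have $m=93$, and no elliptic curve over $\F_q$ has $q+1+m$ points
\cite[Theorem 4.1]{water}. The proof above then gives $S<m$ for every $H$.
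\end{remark}

\begin{remark}
Like that proposition, Theorem~\ref{main} assumes $q$ odd in degree $4$. It is
noted in \cite[Remark 6.3]{bch} that the formulas persist for even $q$ when the
type exists. In that case we rely on the argument of \cite{bch}. The length comes
from \eqref{trace}, and a hyperplane section is irreducible over $\F_q$ because
$\Pic(X)=\Z K_X$. Either it is absolutely irreducible of arithmetic genus one, or
its rational points lie on two distinct conjugate curves of degree at most $2$,
which share at most four points. In both cases \eqref{goal} holds.
\end{remark}

\end{document}
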